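\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\un}{\underline}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title[Quantization commutes with Poisson reduction]{Deformation quantization commutes with the reduction of Poisson manifolds}
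\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Kontsevich's quantization commutes with the Marsden-Ratiu reduction along constraint submanifolds that are transverse to the symplectic leaves and have a smooth quotient. The Poisson structure is arbitrary, no group action is needed, and no cohomology is assumed to vanish. Second class constraints are allowed under a metaplectic condition. We apply the result to hamiltonian reduction, to Dirac brackets, and to the quantization of dual pairs and symplectic groupoids.
\end{abstract}
\maketitle

\section{Introduction}

A constrained mechanical system can be quantized in two ways. One can reduce the phase space and quantize the result, or one can quantize first and impose the constraints afterwards. For Poisson manifolds both classical reduction and quantization are available in great generality. Marsden and Ratiu \cite{MR}, and later Falceto and Zambon \cite{FZ}, showed how a submanifold $N$ of a Poisson manifold $M$ and a subbundle $B\subset T_NM$ induce a Poisson bracket on $\un N=N/(B\cap TN)$. Kontsevich \cite{K} attached to every Poisson manifold $M$ a star product algebra $\cA_M$, canonical up to equivalence. The question is whether $\cA_{\un N}$ is a reduction of $\cA_M$.

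For symplectic $M$ this is well understood. Hamiltonian actions were treated by Fedosov \cite{Fe2} and by Bordemann, Herbig and Waldmann \cite{BHW}, and the class of the reduced star product was computed by Reichert \cite{Re}. Coisotropic submanifolds were treated by Bordemann \cite{Bo}.

Less is known for Poisson manifolds. Cattaneo and Felder \cite{CF} quantize a coisotropic submanifold up to a possible anomaly. They obtain a quantization of the reduced algebra when the first two cohomology groups of the conormal Lie algebroid vanish; see \cite{CZ} for more general submanifolds. This hypothesis already fails for free circle actions. The anomaly cannot be ignored either: Willwacher \cite{Wi} found a zero of a Poisson structure that carries no one-dimensional module of Kontsevich's algebra. For hamiltonian actions, Esposito, Kraft and Schnitzer \cite{EKS1,EKS2} constructed $L_\infty$ versions of classical and quantum reduction with the aim of comparing them, and quantum moment maps are constructed in \cite{ENST}. For second class constraints, Calvo and Falceto \cite{CaF} obtained Kontsevich's formula for the Dirac bracket from the perturbative Poisson sigma model.\\

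In this paper we answer the question when the constraints act freely, that is, when their hamiltonian vector fields are linearly independent along $N$. Equivalently, $N$ is transverse to the symplectic leaves. The rank of the Poisson structure may vary arbitrarily. If $N$ is coisotropic and $\un N$ is smooth, we show that there is no anomaly: the vanishing ideal of $N$ deforms to a left ideal $\cJ\subset\cA_M$ whose normalizer $\cN(\cJ)$ satisfies
\[
\cN(\cJ)/\cJ\;\cong\;\cA_{\un N}.
\]
Here the star products on \emph{both} sides are Kontsevich's. Thm.~\ref{main} is more general. It allows a mixture of first and second class constraints, and it allows non-smooth quotients such as orbifolds. One consequence is that Kontsevich's quantization turns every full dual pair with connected fibres into a pair of mutual commutants. This applies in particular to the source and target maps of a symplectic groupoid.

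The proof uses the formal geometry of Fedosov \cite{Fe1}, Kontsevich \cite{K} and Cattaneo, Felder and Tomassini \cite{CFT}. It also uses the fact that the formality morphism respects gauge transformations, an idea exploited by Jur\v co, Schupp and Wess \cite{JSW} and by \v Severa \cite{Se}. What we add is the following observation. In suitable formal coordinates, the data defining $\cA_M$ along $N$ are a gauge transform of the data defining $\cA_{\un N}$, and the gauge parameter is a 1-form with values in the constraints. As a result the two curvatures cancel exactly on a bimodule.

In Section 2 we recall the classical reduction and Kontsevich's construction. Section 3 contains the main theorem and its proof, and Section 4 the applications. Auxiliary facts on flat connections and on Kontsevich's graphs are proved in the appendix.

\section{Marsden-Ratiu reduction and Kontsevich quantization}

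Write $\sharp:T^*M\to TM$ for the contraction with the Poisson bivector and $TN^\circ$ for the conormal bundle of $N$. Our standing assumptions are:
\begin{center}
\fbox{\parbox[c]{11.6cm}{\begin{center}
$(M,\Pi)$ is a Poisson manifold\\
$\iota:N\hookrightarrow M$ is a closed embedded submanifold\\
$\sharp$ is injective on $TN^\circ$, and $B:=\sharp TN^\circ$\\
$F:=B\cap TN$ has constant rank.
\end{center}}}
\end{center}
Functions vanishing on $N$ are called \emph{constraints}. The case $F=B$ is that of coisotropic submanifolds (first class constraints). The case $F=0$ is that of cosymplectic submanifolds (second class constraints). The following is a relative form of the splitting theorem \cite{We}.

\begin{lemma}\label{local}
Around every point of $N$ there are coordinates $(y,x,p,w)$ such that $N=\{p=w=0\}$ and
\begin{equation}\label{split}
\Pi=\un\Pi(y)+\sum_i\partial_{x^i}\wedge\partial_{p_i}+\Pi_S,
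\end{equation}
where $\un\Pi$ involves only the $y$'s and $\Pi_S$ is a constant non-degenerate bivector in the $w$'s.
\end{lemma}
\begin{proof}
We use induction on the codimension of $N$. Recall from \cite{We} that two functions with bracket $1$ split $M$ locally as a product $\RR^2\times M'$.

Suppose two constraints satisfy $\{f,g\}\neq0$ at the given point. Put $w_1=f$ and solve $\{w_1,w_2\}=1$ with $w_2=0$ on $\{g=0\}$. Then $N\subset\{0\}\times M'$.

Otherwise $F=B$ at the point, hence nearby. Take a constraint $p$ with $dp\ne0$. Its hamiltonian vector field is non-zero and tangent to $N$. Solving $\{x,p\}=1$ we get $N=\RR\times\{0\}\times N'$ with $N'\subset M'$.

In both cases the standing assumptions pass to $M'$.
\end{proof}

In these coordinates $F$ is spanned by the $\partial_x$, so it is integrable, and $B$ is spanned by the $\partial_x$ and $\partial_w$. The quotient $S:=B/F$ is a symplectic vector bundle. The functions whose differentials annihilate $B$ are the functions of $y$, modulo the ideal $(p)+(w)^2$. Hence $B$ is canonical in the sense of \cite{MR}, and the reduced bracket on the algebra $C^\infty(N)_F$ of $F$-invariant functions is $\un\Pi$.

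As in \cite{FZ}, we need not assume that $\un N=N/F$ is a manifold. The following is enough.

\begin{definition}
A {\bf transverse connection} for $F$ is a family of affine connections on the local leaf spaces of $F$ that is preserved by the transition maps.
\end{definition}

One exists if the leaves of $F$ are the fibres of a submersion onto a manifold $\un N$. More generally, one exists if $F$ is a Riemannian foliation.\\

We now recall Kontsevich's star product, in the form given to it in \cite{CFT}. Put $\kk=\CC[[\hbar]]$. For a vector bundle $V$, let $\cO(V)$ be the bundle of formal power series on its fibres, with coefficients in $\kk$. Let $J$ be the bundle of infinite jets of $\kk$-valued functions on $M$. It has a canonical flat connection, whose flat sections are the jets of functions.

A \emph{chart} is an isomorphism of bundles of $\kk$-algebras $\varphi:J\to\cO(V)$ under which evaluation at the base point becomes evaluation at the origin. The exponential map of an affine connection gives a chart with $V=TM$. In a chart and a local frame of $V$, the bivector $\Pi$ becomes a family of formal Poisson structures. The canonical connection becomes $d+\xi$, where $\xi$ is a 1-form with values in formal vector fields.

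Let $T_{\rm poly}$ and $D_{\rm poly}$ be the differential graded Lie algebras of formal polyvector fields and polydifferential operators. Tensor both with the differential forms on the base. With the usual signs, Maurer-Cartan elements are then triples $(m,D,R)$ of the following kind:
\begin{itemize}
\item $m$ is a fibrewise Poisson bracket, respectively a fibrewise associative product;
\item $D=d+\cdots$ is a connection by derivations of $m$;
\item $R$ is a function-valued 2-form with $D^2=[R,\cdot]$ and $DR=0$.
\end{itemize}
Here $[\cdot,\cdot]$ is the Poisson bracket, respectively the commutator. A function-valued 1-form $b$ has degree zero in these Lie algebras. The gauge flow that it generates is the \emph{twist}
\begin{equation}\label{twist}
(m,D,R)\longmapsto\Big(m,\ D+t[b,\cdot],\ R+t\,Db+\tfrac{t^2}2[b,b]\Big).
\end{equation}

Kontsevich \cite[Sections 6 and 7.3]{K} constructs an $L_\infty$ morphism $\cU:T_{\rm poly}\to D_{\rm poly}$, given by weighted sums over graphs. Its component $\cU_1$ is the Hochschild-Kostant-Rosenberg map, and it is equivariant under the general linear group. For $n\ge2$, $\cU_n$ vanishes if one argument is a linear vector field, or if all arguments are vector fields.

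Apply $\cU$ to the Maurer-Cartan element $(\hbar\Pi,d+\xi,0)$. We get a triple
\[
(\star,\ D=d+A,\ R),\qquad A=\xi+O(\hbar),\quad R=O(\hbar),
\]
normalized by $[f,g]=\hbar\{f,g\}+O(\hbar^2)$. A change of frame alters $\xi$ by a linear vector field, so the triple is globally defined. There is a 1-form $\gamma=O(\hbar)$ with values in $\cO(V)$ such that
\begin{equation}\label{gamma}
R+D\gamma+\gamma\star\gamma=0 .
\end{equation}
The flat sections of $D+[\gamma,\cdot]$ form an algebra under $\star$. Evaluation at the origin identifies them with $C^\infty(M,\CC)[[\hbar]]$.

\begin{definition}\cite{K,CFT}
This algebra is the {\bf Kontsevich quantization} $\cA_M$ of $(M,\Pi)$.
\end{definition}

Up to equivalence, $\cA_M$ does not depend on the choices. The chart determines a preferred $\gamma$, by a local construction. These facts are recalled in the Appendix.

A transverse connection therefore yields compatible star products on the local leaf spaces of $F$, hence a star product on $C^\infty(N,\CC)_F[[\hbar]]$. We denote this algebra by $\cA_{\un N}$. If $\un N$ is a manifold, it is the Kontsevich quantization of $\un N$. Pull the data of the local leaf spaces back to $N$, and set $\nu=TN/F$. We obtain objects
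\[
\un\Pi,\quad \un\xi,\quad \un\star,\quad \un D,\quad \un R,\quad \un\gamma\qquad\text{on }\cO(\nu),
\]
which satisfy \eqref{gamma}. The algebra $\cA_{\un N}$ consists of the flat sections of $\un D+[\un\gamma,\cdot]$ over $N$.

We need three properties of the graph formula, proved in the Appendix. For a function $h$ put
\[
\rho(h)=\sum_{n\ge0}\frac{\hbar^n}{n!}\,\cU_{n+1}(h,\Pi,\dots,\Pi)=h+O(\hbar).
\]

\begin{lemma}\label{graphs}
Let $V=V_1\oplus V_2$, $\Pi=\Pi_1+\Pi_2$ and $\xi=\xi_1+\xi_2$, where $\Pi_i,\xi_i$ involve only the variables of $V_i$.
\begin{itemize}
\item[(a)] $\star=\star_1\otimes\star_2$, $A=A_1\otimes1+1\otimes A_2$ and $R=R_1+R_2$.
\item[(b)] If $\Pi_2$ is constant, then $\star_2$ is the Moyal product and $\rho(u)=u$ for every quadratic form $u$ on $V_2$.
\item[(c)] Replacing $\Pi$ by $-\Pi$ replaces $(\star,A,R)$ by $(\star^{\rm op},A,-R)$.
\end{itemize}
\end{lemma}

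\section{Quantization of the reduction}

Choose a compatible complex structure on $S=B/F$, and call the resulting hermitian bundle $W$. If $w_2(S)=0$, there is a line bundle $L$ with $L^2=\wedge^{\rm top}W^*$. When $N$ is coisotropic we have $W=0$, and we take $L$ trivial.

\begin{theorem}\label{main}
Let $N\subset M$ satisfy the standing assumptions. Assume that $F$ has a transverse connection and that $w_2(B/F)=0$. Then
\[
\cE=\prod_{k\ge0}\Gamma({\rm Sym}^kW^*\otimes L)[[\hbar]]
\]
has the structure of an $\cA_M$-$\cA_{\un N}$-bimodule, with the following properties.
\begin{itemize}
\item[(a)] Both actions are given by bidifferential operators. Modulo $\hbar$ and the terms with $k>0$, the elements $f\in\cA_M$ and $g\in\cA_{\un N}$ act on $\Gamma(L)$ by multiplication with $\iota^*f$ and $g$.
\item[(b)] The right action is an isomorphism
\[
\cA_{\un N}\;\cong\;\End_{\cA_M}(\cE)^{\rm op}.
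\]
\end{itemize}
\end{theorem}

We first choose a chart of $M$ that fits $N$. Consider the bundle
\[
V=\nu\oplus F\oplus F^*\oplus S\quad\text{over }N,
\]
with fibre coordinates $(y,x,p,w)$. We use dual frames of $F$ and $F^*$, and symplectic frames of $S$. Formula \eqref{split} then makes $\cO(V)$ a bundle of Poisson algebras.

\begin{definition}
A chart $\varphi:J|_N\to\cO(V)$ is {\bf adapted} if
\begin{itemize}
\item[(i)] it preserves Poisson brackets;
\item[(ii)] it maps the jets of constraints onto the ideal $(p,w)$;
\item[(iii)] modulo $(p,w)$, it maps each local $F$-invariant function on $N$ to its expansion in $\cO(\nu)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{adapted}
Adapted charts exist.
\end{lemma}
\begin{proof}
Take coordinates as in Lemma \ref{local}. At each point of $N$, recentre $x$ and re-expand $y$ by the transverse exponential map. This gives adapted charts $\varphi_\alpha$ over an open cover of $N$. Their linear parts induce the identity on $F$ and on $B/F$.

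To glue them, give $x,y,w,p$ the weights $1,2,2,3$. We claim that $\psi-1$ raises weights, where $\psi=\varphi_\beta\varphi_\alpha^{-1}$.

By the condition on linear parts, $\psi(x)-x$ has weight at least $2$. By the same condition and (ii), $\psi(w)-w$ has weight at least $3$. Next, the brackets of $y$ and $p$ with the ideal $(p,w)$ lie in that ideal, so the same holds for $\psi(y)$ and $\psi(p)$. Taking brackets with $w$, and using (ii) and (iii), we find that $\psi(y)-y$ and $\psi(p)$ lie in $(p)+(w)^2$. In particular $\psi(y)-y$ has weight at least $3$. The relations $\{\psi(x^i),\psi(p_j)\}=\delta^i_j$ force the linear part of $\psi(p)$ to be $p$. So $\psi(p)-p$ has weight at least $4$, and the claim follows.

Hence $\log\psi$ is defined. It is a weight-raising Poisson derivation that preserves $(p,w)$ and maps $y$ into $(p,w)$. Such derivations form a linear space, and their exponentials take adapted charts to adapted charts. Using a partition of unity $\chi_\beta$, replace $\varphi_\alpha$ by
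\[
\exp\Big(\sum_\beta\chi_\beta\log(\varphi_\beta\varphi_\alpha^{-1})\Big)\,\varphi_\alpha .
\]
If the old charts agree up to terms that raise weights by $k\geq1$, the new ones agree up to terms that raise weights by $k+1$. The iteration converges to a global adapted chart.
\end{proof}

From now on all forms are forms on $N$. We let $\un\xi$ act on $\cO(V)$ through the variables $y$.

\begin{lemma}\label{ham}
In an adapted chart and a local frame, $\xi=\un\xi+\{h,\cdot\}$ for a unique 1-form $h$ with values in $(p)+(w)^2$. It satisfies
\begin{equation}\label{flat}
dh+\un\xi h+\tfrac12\{h,h\}=0 .
\end{equation}
\end{lemma}
\begin{proof}
Both $d+\xi$ and $d+\un\xi$ are derivations of the bracket. So $\eta=\xi-\un\xi$ takes values in Poisson derivations. By (ii) it preserves $(p,w)$, and by (iii) it maps $y$ into $(p,w)$.

Apply the formal Poincar\'e lemma in the symplectic variables $x,p,w$, with $y$ as a parameter. It gives a unique $h$, vanishing at $x=p=w=0$, such that $\eta=\{h,\cdot\}$ on $x,p,w$. As $\eta$ preserves $(p,w)$, the derivatives $\partial_xh$ and $\partial_wh$ vanish at $p=w=0$. Therefore $h\in(p)+(w)^2$.

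The Poisson derivation $\eta-\{h,\cdot\}$ kills $x,p,w$. So it maps $y$ to elements of $(p,w)$ that commute with $x,p,w$, and such elements are zero. This proves the formula for $\xi$, and uniqueness follows for the same reason.

Since both connections are flat, the left hand side of \eqref{flat} commutes with everything. It lies in $(p)+(w)^2$, so it vanishes.
\end{proof}

We now use only orthonormal frames of $F$ and unitary frames of $W$. Replace $w$ by complex coordinates $(z,\zeta)$, where the $z^i$ are linear on $W$, the $\zeta_i$ are antilinear, and $\{z^i,\zeta_j\}=\delta^i_j$. A change of frame adds to $h$ a 1-form
\begin{equation}\label{frame}
u=\sum c_i^j\,x^ip_j+\sum e_i^j\,z^i\zeta_j,\qquad {\rm tr}\,c=0 .
\end{equation}

The constant term of $\xi$ is a 1-form with values in the span of $\partial_y$ and $\partial_x$. It identifies $\nu\oplus F$ with $TN$, after extension of scalars. Following Fedosov we denote it by $-\delta$. Thus $\delta$ is the fibrewise de Rham differential in the variables $(y,x)$.

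\begin{lemma}\label{polar}
The adapted chart can be chosen so that $h$ takes values in the ideal $(p,\zeta)$.
\end{lemma}
\begin{proof}
If $W=0$ there is nothing to prove. Otherwise let $h_0=h|_{p=\zeta=0}$. By \eqref{frame} this is a globally defined 1-form, with values in $(z)^2\subset\kk[[y,x,z]]$. Let $h_0^{(m)}$ be its term of lowest polynomial degree, so that $m\ge2$.

Restrict \eqref{flat} to $p=\zeta=0$. The ideal $(p,\zeta)$ is closed under the bracket, and $\{h_0,h_0\}$ has degree at least $2m-2\ge m$. So the part of degree $m-1$ of the equation is $\delta h_0^{(m)}=0$. By the formal Poincar\'e lemma $h_0^{(m)}=-\delta k$, for a global section $k$ of $(z)^2$ of degree $m+1$.

Compose the chart with $\exp\{k,\cdot\}$. The new chart is adapted, and $h$ is replaced by $h+\delta k$ plus terms of degree at least $m+1$. This raises the lowest degree of $h_0$. The iteration converges to a chart with $h_0=0$.
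\end{proof}

Fix such a chart. Its linear part identifies $V$ with $T_NM$, after extension of scalars. Charts with $V=TM$ and linear part the identity are the sections of an affine bundle, so our chart extends from $N$ to $M$. We use the extension to construct $(\star,D,R)$, $\gamma$ and $\cA_M$.

The next lemma is the key point. Eq.~\eqref{flat} says that $h$ produces no classical curvature, and the lemma computes the quantum curvature exactly.

\begin{lemma}\label{key}
Let $a=\hbar^{-1}\rho(h)$. Along $N$, the product $\star$ is the tensor product of $\un\star$ with the Moyal product in $x,p,w$, and
\begin{equation}\label{keyeq}
D=\un D+[a,\cdot],\qquad R=\un R+\un Da+a\star a .
\end{equation}
\end{lemma}
\begin{proof}
Let $\theta_0=(\hbar\Pi,d+\un\xi,0)$, and let $\theta_t$ be its twist \eqref{twist} by $b=h/\hbar$. By Lemma \ref{ham}, $\theta_1=(\hbar\Pi,d+\xi,0)$.

Let $\Theta_t$ be the image of $\theta_t$ under $\cU$. Negative powers of $\hbar$ occur only together with forms of positive degree, so all series converge. By definition $\Theta_1=(\star,D,R)$. By Lemma \ref{graphs}, $\star$ is as stated and $\Theta_0=(\star,\un D,\un R)$.

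An $L_\infty$ morphism takes gauge flows to gauge flows. Indeed, the map
\[
\beta\longmapsto\sum_{n\ge0}\frac1{n!}\,\cU_{n+1}(\beta,\theta_t,\dots,\theta_t)
\]
intertwines the differentials twisted by $\theta_t$ and by $\Theta_t$, and it sends $\dot\theta_t$ to $\dot\Theta_t$. So $\Theta_t$ follows the gauge flow generated by the image $a_t$ of $b$ under this map.

Now $a_t$ has total degree zero and form degree at least one. The Lie algebra $D_{\rm poly}$ starts in degree $-1$, where it consists of functions. Hence $a_t$ is a function-valued 1-form, and only the 0-form component $\hbar\Pi$ of $\theta_t$ contributes to it. Thus $a_t=a$ for all $t$, and $\Theta_1$ is the twist of $\Theta_0$ by $a$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
We construct a bundle of bimodules with a flat connection, and take its flat sections. Let
\[
\cM=\kk[[y,x,z]]\otimes L,
\]
a bundle over $N$. The algebra $\cO(\nu)$ acts on the variables $y$ from the left and from the right, by $\un\star$. The Moyal algebra acts on the variables $x,z$ from the left by Weyl ordering, with $p=-\hbar\partial_x$ and $\zeta=-\hbar\partial_z$. By Lemma \ref{key} we obtain a left action $\ell$ of $(\cO(V),\star)$, which commutes with the right action $r$ of $(\cO(\nu),\un\star)$.

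For $v\in(p,\zeta)$, the operator $\ell(v)$ is divisible by $\hbar$. Modulo $\hbar$, the quotient $\hbar^{-1}\ell(v)$ is the sum of the vector field $\{v,\cdot\}|_{p=\zeta=0}$ and a function. Since $a=h/\hbar+O(1)$, Lemma \ref{polar} shows that $\ell(a)$ contains no negative power of $\hbar$. In a local frame define
\[
\nabla=\un D+\ell(a+\gamma)-r(\un\gamma).
\]

This is a global connection on $\cM$. Indeed, by Lemma \ref{graphs}(b), the change of frame \eqref{frame} adds $\hbar^{-1}\ell(u)$ to $\ell(a)$. This operator is the linear vector field $\{u,\cdot\}$ plus half of its divergence. The divergence in $x$ is zero, and half the divergence in $z$ is exactly the term required by $L$.

On $\cM$ we have $\un D^2=\ell(\un R)-r(\un R)$. Using \eqref{keyeq}, we get
\begin{align*}
\nabla^2&=\ell\big(\un R+\un D(a+\gamma)+(a+\gamma)\star(a+\gamma)\big)
-r\big(\un R+\un D\,\un\gamma+\un\gamma\,\un\star\,\un\gamma\big)\\
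&=\ell\big(R+D\gamma+\gamma\star\gamma\big)-r\big(\un R+\un D\,\un\gamma+\un\gamma\,\un\star\,\un\gamma\big).
\end{align*}
Both terms vanish by \eqref{gamma}, so $\nabla$ is flat. Again by \eqref{keyeq},
\[
[\nabla,\ell(f)]=\ell(Df+[\gamma,f]),\qquad [\nabla,r(g)]=r(\un Dg+[\un\gamma,g]).
\]
Hence the flat sections of $\cM$ form an $\cA_M$-$\cA_{\un N}$-bimodule.

Modulo $\hbar$, the connection $\nabla$ is the sum of $d+\xi|_{p=\zeta=0}$ and a function-valued 1-form. So it equals $-\delta$ plus terms that do not lower the polynomial degree. By Lemma \ref{fedosov}, restriction to $y=x=0$ identifies its flat sections with $\cE$, and the inverse map is given by differential operators. This proves (a).

It remains to prove (b). The right action is faithful by (a). Throughout this paragraph we work modulo $\hbar$. By Borel's lemma, the flat sections of $\cO(V)$ over $N$ are the jets along $N$ of functions on $M$. Apply Lemma \ref{fedosov} to $\cO(V)$, to $\cO(V)/(p,\zeta)$ and to $\cM$. In each case a flat section is determined by its restriction to $y=x=0$, and this restriction is arbitrary. We draw two conclusions.
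\begin{itemize}
\item Let $\cI\subset C^\infty(M,\CC)$ consist of the functions whose jets along $N$ lie in $(p,\zeta)$. The jets of elements of $\cI$ generate $(p,\zeta)$ at every point of $N$.
\item Every flat section of $\cO(V)/(p,\zeta)$ comes from a function on $M$. Hence $\cE/\hbar\cE$ is locally free of rank one over $C^\infty(M,\CC)/\cI$.
\end{itemize}

Let $T\in\End_{\cA_M}(\cE)$. By the second point, $T\equiv\ell(g)$ modulo $\hbar$ for some $g\in C^\infty(M,\CC)$. For $f\in\cI$, the operator $\hbar^{-1}\ell(f)$ is defined on $\cE$ and commutes with $T$. Therefore
\[
0=[\hbar^{-1}\ell(f),T]\equiv\ell(\{f,g\})\pmod\hbar,
\]
which means that $\{f,g\}\in\cI$. By the first point, the jets of $g$ restricted to $p=\zeta=0$ do not depend on $x$ and $z$. So $\iota^*g$ is $F$-invariant, and $T\equiv r(\iota^*g)$ modulo $\hbar$ by (iii). Repeating the argument with $\hbar^{-1}(T-r(\iota^*g))$, we find that $T\in r(\cA_{\un N})$.
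\end{proof}

\begin{remark}
The two main hypotheses play different roles. Transversality to the leaves gives the splitting \eqref{split}, and by Willwacher's example \cite{Wi} the theorem is false without it. The transverse connection is used to obtain a global solution $\un\gamma$. Without it there are obstructions related to the Atiyah-Molino class of $F$, already for symplectic $M$; see \cite{Bo}.
\end{remark}

\section{Applications and examples}

\subsection{First class constraints}

For a left ideal $\cJ$ of $\cA_M$, write $\cN(\cJ)=\{f:\cJ\star f\subset\cJ\}$. The quotient $\cN(\cJ)/\cJ$ is the quantum analogue of Dirac's algebra of observables.

\begin{proposition}\label{first}
Let $N\subset M$ be coisotropic and transverse to the symplectic leaves, and assume that $F$ has a transverse connection. Then there is a left ideal $\cJ\subset\cA_M$ with the following properties. The module $\cA_M/\cJ$ is $C^\infty(N,\CC)[[\hbar]]$, the quotient map is $\iota^*$ modulo $\hbar$, and
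\[
\cN(\cJ)/\cJ\cong\cA_{\un N}.
\]
\end{proposition}
\begin{proof}
Here $\cE=C^\infty(N,\CC)[[\hbar]]$. The map $f\mapsto f\cdot1$ equals $\iota^*$ modulo $\hbar$, so it is onto. Let $\cJ$ be its kernel. Then $\cN(\cJ)/\cJ=\End_{\cA_M}(\cE)^{\rm op}$, and Thm.~\ref{main} applies.
\end{proof}

Up to equivalence, every star product is the Kontsevich quantization of a formal Poisson structure $\Pi_\hbar=\Pi+\hbar\Pi_1+\cdots$, see \cite{K}. The result extends to those formal structures that can be reduced classically.

\begin{proposition}
In the setting of Prop.~\ref{first}, let $\Pi_\hbar$ be a formal Poisson structure whose coefficients all map $TN^\circ$ into $F$. Then the conclusion of Prop.~\ref{first} holds for the Kontsevich quantizations of $\Pi_\hbar$ and of its reduction $\un\Pi_\hbar$.
\end{proposition}
\begin{proof}
The proof of Lemma \ref{local} only solves first order equations along non-vanishing vector fields. This can be done order by order in $\hbar$, and it gives coordinates $(y,x,p)$ that are formal series in $\hbar$. The functions $y|_N$ are $F$-invariant, because the hamiltonian vector fields of the $p_i$ span $F[[\hbar]]$. Our charts have coefficients in $\kk$, so the rest of the proof applies unchanged.
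\end{proof}

\subsection{An application to hamiltonian actions}

Let a connected Lie group $G$ act properly on $(M,\Pi)$ with equivariant moment map $\mu:M\to\g^*$. Assume that the action on $N=\mu^{-1}(0)$ is locally free. Then $N$ is coisotropic and transverse to the symplectic leaves, and $F$ is tangent to the orbits. An invariant metric on $N$ provides a transverse connection. By Prop.~\ref{first}, \emph{the Kontsevich quantization of the Poisson orbifold $\mu^{-1}(0)/G$ is a quantum reduction of $\cA_M$.}

One usually asks that $\cJ$ be generated by a quantum moment map, that is, by a linear map $\hat\mu:\g\to\cA_M$ with $\hat\mu=\mu+O(\hbar)$ and $[\hat\mu_u,\hat\mu_v]=\hbar\hat\mu_{[u,v]}$. For many groups this can be arranged for any such map.

\begin{proposition}
Assume that $G$ acts freely on $N$ and that $H^1(G,\RR)=0$. Then for every quantum moment map $\hat\mu$,
\[
\big(\cA_M/\cA_M\star\hat\mu(\g)\big)^{\g}\;\cong\;\cA_{\mu^{-1}(0)/G}.
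\]
\end{proposition}
\begin{proof}
The operators $\hbar^{-1}\ell(\hat\mu_v)$ define a representation of $\g$ on $\cE=C^\infty(N,\CC)[[\hbar]]$. Modulo $\hbar$ they have the form $\{\mu_v,\cdot\}+c_v$, where $c$ is a 1-cocycle of $\g$ with values in $C^\infty(N,\CC)$.

The group $H^1(\g,C^\infty(N,\CC))$ is the first fibrewise de Rham cohomology of the principal bundle $N\to N/G$, so it vanishes. Hence we can construct, order by order, an invariant element $e\in\cE$ whose leading term vanishes nowhere.

The map $f\mapsto f\cdot e$ is onto, and its kernel contains $\cA_M\star\hat\mu(\g)$. Conversely, the leading term of an element of the kernel is a constraint, hence a combination of the components of $\mu$. Subtracting the corresponding element of $\cA_M\star\hat\mu(\g)$ and iterating, we see that the kernel is exactly this ideal. The left hand side of the statement is therefore $\End_{\cA_M}(\cE)^{\rm op}$.
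\end{proof}

\subsection{An application to Poisson maps and dual pairs}

Let $\phi:M\to P$ be a Poisson map whose restriction to each symplectic leaf is a submersion. When $\phi$ is onto with connected fibres, it is the Marsden-Ratiu reduction with $N=M$ and subbundle $\ker d\phi$. The hamiltonian vector fields of the functions $\phi^*g$ span a regular foliation $H$ of $M$, the \emph{polar foliation}. The $H$-invariant functions are those that commute with $\phi^*C^\infty(P)$.

\begin{proposition}\label{maps}
Assume that $H$ has a transverse connection. Then there are algebra homomorphisms, given by differential operators,
\[
\Phi:\cA_P\to\cA_M,\qquad\Psi:\cA_{M/H}\to\cA_M ,
\]
which deform the pullback maps. The image of $\Psi$ is the commutant of the image of $\Phi$.
\end{proposition}
\begin{proof}
Let $\bar P$ denote $P$ with the opposite bracket. The graph of $\phi$ is a closed coisotropic submanifold of $M\times\bar P$, and $\sharp$ is injective on its conormal bundle. When we identify the graph with $M$, its foliation $F$ becomes $H$, and the reduced bracket is the restriction of the bracket of $M$. So Thm.~\ref{main} makes $\cE=C^\infty(M,\CC)[[\hbar]]$ an $\cA_{M\times\bar P}$-$\cA_{M/H}$-bimodule.

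Up to equivalence we may compute $\cA_{M\times\bar P}$ in a product chart. By Lemma \ref{graphs}(a) we can take for $\gamma$ the sum of the $\gamma$'s of the factors. Then $\cA_M$ and $\cA_{\bar P}$ are commuting subalgebras of $\cA_{M\times\bar P}$. By Lemma \ref{graphs}(c), replacing $\gamma$ by $-\gamma$ gives $\cA_{\bar P}=\cA_P^{\rm op}$.

The map $f\mapsto f\cdot1$ is a bijection $\cA_M\to\cE$, since it is the identity modulo $\hbar$. So the $\cA_M$-linear endomorphisms of $\cE$ are the right multiplications by elements of $\cA_M$. The commuting right actions of $\cA_P$ and $\cA_{M/H}$ thus define homomorphisms $\Phi$ and $\Psi$ with commuting images.

If $f$ commutes with the image of $\Phi$, then its leading term $f_0$ is $H$-invariant. Subtracting $\Psi(f_0)$ and iterating shows that $f$ is in the image of $\Psi$.
\end{proof}

\begin{example}
Let $P\leftarrow M\to Q$ be a full dual pair with connected fibres \cite{We}. This means that $M$ is symplectic and the two maps are surjective Poisson submersions with symplectically orthogonal fibres. Then $M/H=Q$, so $\cA_P$ and $\cA_Q$ embed in $\cA_M$. The last step of the proof is symmetric in $P$ and $Q$, so \emph{each is the commutant of the other}. Quantum dual pairs coming from hamiltonian actions were studied by Xu \cite{Xu}.
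\end{example}

\begin{example}
Let $\Sigma\rightrightarrows P$ be a Hausdorff symplectic groupoid with connected source fibres. The source and target maps quantize to embeddings of $\cA_P$ and $\cA_P^{\rm op}$ as mutual commutants in $\cA_\Sigma$. Thus Kontsevich's algebra sits inside a star product algebra of the symplectic manifold $\Sigma$. On the formal neighbourhood of the units, a relation of this kind is due to Karabegov \cite{Ka}. Here it holds on the whole groupoid.
\end{example}

\subsection{The case of Dirac brackets}

Let $F=0$. Then $\un N=N$ carries the Dirac bracket, and any affine connection on $N$ is transverse. If $w_2$ of the normal bundle vanishes, Thm.~\ref{main} says that the Kontsevich quantization of the Dirac bracket is the commutant of $\cA_M$ acting on the Fock space of the normal directions. This is an operator counterpart of the path integral result of \cite{CaF}.

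Combining this with Prop.~\ref{maps}, we can also quantize reductions whose subbundle need not be canonical.

\begin{example}
Let a connected group $G$ act freely and properly on a symplectic manifold $M$ with equivariant moment map $\mu$. Let $N$ be a small disc through a point of $\mu^{-1}(0)$, with tangent space complementary to $\ker d\mu$. Falceto and Zambon \cite[Section 4.3]{FZ} induce a Poisson structure on $N$, and observe that it is the one that $N$ inherits as a transversal to a symplectic leaf of $M/G$.

By Prop.~\ref{maps} applied to $\mu$, the algebra $\cA_{M/G}$ is the commutant of $\cA_{\g^*}$ in $\cA_M$. By Thm.~\ref{main}, applied to a neighbourhood of $N$ in $M/G$, the algebra $\cA_N$ is in turn a commutant of $\cA_{M/G}$. We do not claim an analogous statement for all the subbundles considered in \cite{FZ}.
\end{example}

\appendix
\section{}

\subsection{Flat connections}

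The following lemma is the standard tool of \cite{Fe1,CFT}. Let $X$ be a manifold, $E$ a vector bundle and $L$ a line bundle on $X$. Put $\cM=\cO(TX\oplus E)\otimes L$. Let $\delta$ be the fibrewise de Rham differential in the variables of $TX$. Let $\sigma$ set these variables, and all forms of positive degree, to zero. The usual homotopy $\delta^{-1}$ raises the polynomial degree by one and satisfies $\delta\delta^{-1}+\delta^{-1}\delta=1-\sigma$, $(\delta^{-1})^2=0$ and $\sigma\delta^{-1}=0$.

\begin{lemma}\label{fedosov}
Let $\nabla$ be a flat $\kk$-linear connection on $\cM$, given at each order in $\hbar$ by fibrewise differential operators. Assume that modulo $\hbar$ it equals $\nabla^0=-\delta+\nabla'$, where $\nabla'$ does not lower the polynomial degree.
\begin{itemize}
\item[(a)] Every $\nabla^0$-closed form of positive degree has a unique primitive killed by $\delta^{-1}$ and $\sigma$.
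\item[(b)] For both $\nabla^0$ and $\nabla$, the map $\sigma$ is a bijection from the flat sections onto the sections of $\cO(E)\otimes L$. The components of its inverse are differential operators.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\alpha$ be a $\nabla^0$-closed form of positive degree, and let $\beta_0$ be in the image of $\sigma$. The equation
\[
\beta=\beta_0+\delta^{-1}(\nabla'\beta-\alpha)
\]
has a unique solution, found by iteration in the polynomial degree. The error $\epsilon=\nabla^0\beta-\alpha$ satisfies $\delta^{-1}\epsilon=0$ and $\nabla^0\epsilon=0$. Hence $\epsilon=\delta^{-1}\nabla'\epsilon$, which forces $\epsilon=0$. Conversely, every primitive $\beta$ with $\delta^{-1}\beta=0$ and $\sigma\beta=\beta_0$ solves the displayed equation. This proves (a), and (b) for $\nabla^0$.

For $\nabla$, solve $\nabla s=0$ order by order in $\hbar$. At each order the error is $\nabla^0$-closed because $\nabla$ is flat, so (a) applies. Each Taylor coefficient of the solution is obtained by finitely many differential operations.
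\end{proof}

\subsection{Independence of the choices}

In any chart, $D$ modulo $\hbar$ is the canonical connection $D^0$ on jets, and Lemma \ref{fedosov} applies to it. Eq.~\eqref{gamma} can be solved order by order, since the Bianchi identity makes each error $D^0$-closed. The condition $\delta^{-1}\gamma=0$ selects the preferred solution. Since $D^0$ has no cohomology in degree one, any two solutions that vanish modulo $\hbar$ are conjugate by a section $1+O(\hbar)$. They therefore give equivalent star products.

Now take two charts. After linear changes we may assume that both have $V=TM$ and linear part the identity. Interpolate linearly between the jets that they assign to the fibre coordinates. This gives a chart for the pullback of $J$ to $M\times\RR$, and we apply the construction to it with the pullback connection. By Lemma \ref{fedosov} and integration along $\RR$, the de Rham complex of that connection has no cohomology in positive degrees, and its flat sections are the functions on $M$. So \eqref{gamma} can be solved over $M\times\RR$, and flat sections restrict bijectively to each $M\times\{t\}$. The two star products are therefore equivalent.

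\subsection{Kontsevich's graphs}

We prove Lemma \ref{graphs}. Recall from \cite[Section 6]{K} that a graph has $n$ vertices in the upper half plane, labelled by polyvector fields, and $m$ vertices on the real line. From a vertex labelled by a $j$-vector field start $j$ edges. There are no loops and no repeated edges. The weight is the integral of the product of the angle forms of the edges over a configuration space of dimension $2n+m-2$. The product $\star$ comes from graphs with $m=2$, the operator $A$ from graphs with $m=1$, and $R$ and $\rho$ from graphs with $m=0$.

\begin{proof}[Proof of Lemma \ref{graphs}]
(a) A graph contributes only if no edge joins a vertex labelled by data on $V_1$ to a vertex labelled by data on $V_2$. So it is a union of two graphs that share only the real vertices.

For $m=2$, fix the real vertices at $0$ and $1$. By Fubini's theorem the weight is the product of the two weights. Hence $\star=\star_1\otimes\star_2$.

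For $m\le1$, suppose that one of the two parts has $k\geq1$ upper vertices. Its angle forms are pulled back from a space of dimension $2k+m-2$. If all its labels are bivectors, it has $2k$ edges, so the weight is zero. If $m=0$ and exactly one label is a vector field, it has $2k-1$ edges, so again the weight is zero. These two observations remove all the mixed terms of $A$ and $R$.

(b) The statement on the Moyal product is in \cite[Section 1.4]{K}. By the same dimension count, no vertex labelled $\Pi_1$ can occur in $\rho(u)$. A vertex labelled by the constant bivector $\Pi_2$ can receive no edge. Both of its edges would then have to end at $u$, which is excluded. So $\rho(u)=u$.

(c) Reflection in a vertical line reverses the order of the real vertices and changes the sign of each angle form. Its effect on the orientation is $(-1)^n$ for $m=1,2$, and $(-1)^{n-1}$ for $m=0$. The number of edges is odd for $m=1$ and even for $m=0,2$. Consider a term with $k$ copies of $\Pi$.
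\begin{itemize}
\item For $\star$ we have $n=k$. Exchanging the two arguments multiplies the term by $(-1)^k$.
\item For $A$ we have $n=k+1$. The term equals $(-1)^k$ times itself, so $A$ is even in $\Pi$.
\item For $R$ we have $n=k+2$. The term equals $(-1)^{k+1}$ times itself, so $R$ is odd in $\Pi$.\qedhere
\end{itemize}
\end{proof}

\end{document}
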